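# Products of free groups in graph braid groups: an exact criterion, and sharp bounds for topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a graph with $m$ essential vertices, $m_3$ of them trivalent. Jankiewicz and Schreve proved that for $n\ge 2m+m_3$ the braid group $B_n(\Gamma)$ contains $F_2^m$ and has topological complexity $2m$. We determine, for all $\Gamma,n,p,q$, exactly when $B_n(\Gamma)$ contains $F_2^p\times\mathbb Z^q$. We show that $\mathrm{TC}_r(B_n(\Gamma))=rm$ already for $n\ge 2m+\lceil m_3/r\rceil$, and that this general bound is optimal. For every tree and every $n$ we give a closed formula for $\mathrm{TC}_r$ when $r\ge3$. When $r=2$ the formula holds except possibly at two values of $n$.

## 1. Introduction

Throughout, $\Gamma$ is a finite connected graph with $m\ge1$ *essential* vertices (vertices of degree at least 3), of which $m_3$ are trivalent. Only the homeomorphism type matters, so we suppress bivalent vertices and allow loops and multiple edges. The group $B_n(\Gamma)$ is the fundamental group of the space of $n$-element subsets of $\Gamma$, which is aspherical.

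For $r\ge2$, $\mathrm{TC}_r$ denotes reduced sequential topological complexity, so $\mathrm{TC}_2=\mathrm{TC}$. Świątkowski's model [Sw] has dimension at most $m$, and hence $\mathrm{TC}_r(B_n(\Gamma))\le rm$.

### Previous results

**Subgroups.** Jankiewicz and Schreve [JS] proved that $F_2^m\le B_n(\Gamma)$ for $n\ge 2m+m_3$. An, Oh and Park [AOP] obtained an undistorted such subgroup in the same range, and determined the maximal rank of a free abelian subgroup. Genevois [G1, G2] gave criteria for small products, up to $F_2\times F_2$.

**Topological complexity.** Knudsen [K1] proved that $\mathrm{TC}_r=rm$ for $n\ge 2m+m_3$ when $m\geq 2$ and every trivalent vertex separates. The separation hypothesis was removed in [JS], where the result is stated for $r=2$. Knudsen [K1, §1.2] asks how the stable range depends on $\Gamma$, and what the unstable values are.

For trees, Scheirer [Sc] (for $r=2$) and Hoekstra-Mendoza [HM] gave sufficient conditions for $\mathrm{TC}_r$ to attain its dimensional upper bound. Non-maximal values were known for linear trees, whose braid groups are right-angled Artin groups; see [LR, K2].

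### New results

The following closed subgraphs of $\Gamma$ are called *pieces*. An edge is *inner* if both its ends are essential. In particular, loops are inner.

| Type | Subgraph | Cost |
|---|---|---|
| $F_2$-piece | a connected subgraph with first Betti number $\ge2$ | 1 |
| $F_2$-piece | an inner edge, or a vertex of degree $\ge4$ | 2 |
| $F_2$-piece | a trivalent vertex | 3 |
| $\mathbb Z$-piece | an embedded cycle | 1 |
| $\mathbb Z$-piece | an essential vertex | 2 |

**Theorem A.** *Let $n\ge1$ and $p,q\ge0$. Then $B_n(\Gamma)$ contains $F_2^p\times\mathbb Z^q$ if and only if $\Gamma$ contains $p$ $F_2$-pieces and $q$ $\mathbb Z$-pieces, all pairwise disjoint, of total cost at most $n$.*

The case $p=0$ is the rank formula of [AOP]. The case $(p,q)=(m,0)$ gives the sharp form of the main theorem of [JS].

**Corollary 1.** *Let $\lambda$ be the number of vertices that either are trivalent and carry a loop, or carry at least two loops. Then $F_2^m\le B_n(\Gamma)$ if and only if $n\ge 2m+m_3-\lambda$.*

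Indeed, each of $m$ disjoint pieces contains exactly one essential vertex $v$. The cheapest such $F_2$-piece costs 1 if $v$ has at least two loops, 3 if $v$ is trivalent without a loop, and 2 otherwise.

Topological complexity can become maximal well before $F_2^m$ appears. Call a trivalent vertex $v$ *extremal* if all other trivalent vertices lie in one component of $\Gamma\setminus\{v\}$. Let $\ell\le m_3$ be the number of extremal vertices, and put
$$d=\min\{m,\lfloor n/2\rfloor\},\qquad \Phi=\min\left\{rd,\ \left\lfloor\frac{r(n+m)-\ell}{3}\right\rfloor\right\}.$$
Call $(\Gamma,n,r)$ *exceptional* if $r=2$, $\ell$ is even, $\ell<m_3$, and $n\in\{2m-\ell,\ 2m+\ell/2\}$.

**Theorem B.** *Let $n,r\ge2$. If $(\Gamma,n,r)$ is not exceptional, then $\mathrm{TC}_r(B_n(\Gamma))\ge\Phi$. If it is exceptional, then $\mathrm{TC}_r(B_n(\Gamma))\ge\Phi-1$.*

**Theorem C.** *If $\Gamma$ is a tree and $n,r\ge2$, then $\mathrm{TC}_r(B_n(\Gamma))\le\Phi$. Hence $\mathrm{TC}_r(B_n(\Gamma))=\Phi$ in every non-exceptional case.*

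Since $\Phi=rm$ exactly when $n\ge 2m+\ell/r$, these theorems give the following.

**Corollary 2.**

1. *For every $\Gamma$ and $r\ge2$, $\mathrm{TC}_r(B_n(\Gamma))=rm$ whenever $n\ge 2m+\lceil m_3/r\rceil$.*
2. *The same equality holds whenever $n\ge2m+\lceil \ell/r\rceil$ if $r\ge3$, and whenever $n>2m+\ell/2$ if $r=2$.*
3. *For a tree, the equality fails whenever $n<2m+\lceil\ell/r\rceil$.*

For any $m>m_3$ there is a tree with $\ell=m_3$: attach all the trivalent vertices to one vertex of degree at least 4. So for all $m>m_3$ and all $r$, the range in (1) is the best possible in terms of $m,m_3,r$. These trees satisfy $\mathrm{TC}_r(B_{2m}(\Gamma))=rm-\lceil m_3/3\rceil$, so the gap from the dimensional bound can be arbitrarily large.

In the exceptional cases we determine the value for trees only up to one. We do not claim that Theorem B is sharp for each graph with cycles.

## 2. Proof of Theorem A

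We use three known facts.

**(F1)** After sufficiently fine subdivision of $\Gamma$, the group $B_n(\Gamma)$ is the fundamental group of a cube complex $D$. Its cells are the sets of $n$ pairwise disjoint vertices and closed edges [Ab, PS].

Let $A$ be the right-angled Artin group generated by the edges of the subdivision, with disjoint edges commuting. Recording the oriented edge along which a particle moves defines a local isometry from $D$ to the Salvetti complex of $A$. In particular $B_n(\Gamma)\le A$ [CW]. We write $A_U$ for the subgroup generated by a set $U$ of edges.

**(F2)** Suppose the edges in $U$ form a connected graph, so that $A_U$ is irreducible. Let $H\le A_U$ be a subgroup not conjugate into $A_{U'}$ for any $U'\subsetneq U$. Then $H$ is virtually cyclic or acylindrically hyperbolic [MO, Theorem 2.12]. An acylindrically hyperbolic group has finite centre and is not a direct product of two infinite groups [Os, §7].

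Since $A_U$ is torsion-free, it follows that either $H\cong\mathbb Z$, or $H$ has trivial centre and is not generated by two nontrivial commuting subgroups.

**(F3)** For the tripod $Y$, we have $B_2(Y)\cong\mathbb Z$ and $B_3(Y)\cong F_3$. The group $B_2$ is nonabelian free for the four-legged star, the letter H, and the lollipop (a circle with one pendant edge). See [FS, KP].

### Sufficiency

If one piece is all of $\Gamma$, then it is the only piece and $b_1(\Gamma)\ge2$. The case $n=1$ is then clear, and for $n\ge2$ we replace the piece by an inner edge. So assume that no piece is all of $\Gamma$.

In small disjoint neighbourhoods of the pieces, choose graphs $N_i$ as follows:

- for a piece of cost 1, the piece itself;
- for a vertex, a tripod, or a four-legged star if it is an $F_2$-piece of cost 2;
- for an inner edge, an H or a lollipop.

Let $c_i$ be the cost of the $i$th piece. Then $B_{c_i}(N_i)$ contains $F_2$ or $\mathbb Z$, according to the type of the piece.

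Park the remaining particles outside the $N_i$ and subdivide finely. The composite
$$\prod_i B_{c_i}(N_i)\to B_n(\Gamma)\to A$$
is the product of the injections $B_{c_i}(N_i)\to A_{E(N_i)}$ given by (F1). The subgroups $A_{E(N_i)}$ generate their direct product, so the composite is injective.

### Necessity

Let $H=P_1\times\dots\times P_p\times\mathbb Z^q\le B_n(\Gamma)$, where $P_j\cong F_2$. Choose a smallest set $U$ of edges such that $H\le gA_Ug^{-1}$ for some $g\in A$.

*Step 1: localizing $H$.* The universal cover $\widetilde D$ is an $H$-invariant convex subcomplex of the universal cover of the Salvetti complex. Combinatorial nearest-point projection onto $\widetilde D$ is $H$-equivariant. It sends each edge either to a vertex or to an edge dual to the same hyperplane, which therefore has the same label.

Project the $H$-invariant connected graph spanned by the coset $gA_U$. The image is a connected $H$-invariant subgraph of $\widetilde D$ with all labels in $U$. Move the basepoint to one of its vertices, which changes $H\le A$ only by conjugation. Every element of $H$ is now represented by a loop in which particles move only along edges of $U$.

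Let $\Lambda_1,\dots,\Lambda_t$ be the components of the graph formed by $U$. Let $U_i$ be the edge set of $\Lambda_i$ and $n_i$ the number of particles on it, so that $\sum n_i\le n$. Moves in different components commute. Hence
$$H\le\prod_i G_i\le\prod_i A_{U_i},$$
where $G_i\le A_{U_i}$ is the group represented by edge loops that move only the particles on $\Lambda_i$. The group $G_i$ lies in the image of the natural map $B_{n_i}(\Lambda_i)\to B_n(\Gamma)$.

*Step 2: counting factors.* Let $H_i\le G_i$ be the projection of $H$. By minimality of $U$, (F2) applies to each $H_i$.

Each $P_j$ has nonabelian image in some $H_i$. By (F2), every other direct factor of $H$ has trivial image in that $H_i$. So at least $p$ of the $H_i$ are nonabelian.

The central subgroup $\mathbb Z^q$ maps trivially to each nonabelian $H_i$. It therefore embeds in the product of the infinite cyclic $H_i$, and there are at least $q$ of these.

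*Step 3: finding pieces.* The $\Lambda_i$ are disjoint, so it suffices to prove two statements about a connected subgraph $\Lambda$ of the subdivision.

*If $B_k(\Lambda)$ is nontrivial, then $\Lambda$ contains a $\mathbb Z$-piece of cost at most $k$.* For $k=1$, $\Lambda$ contains a cycle. For $k\ge2$, $\Lambda$ is not an interval, so it contains a cycle or an essential vertex.

*If $B_k(\Lambda)$ is nonabelian, then $\Lambda$ contains an $F_2$-piece of cost at most $k$.* For $k=1$, repeatedly delete leaves of $\Lambda$. The result is a subgraph of $\Gamma$ with $b_1\ge2$.

Now let $k\ge2$. If $\Lambda$ has a cycle or two essential vertices, it contains an inner edge of $\Gamma$. If it has a vertex of degree at least 4, that vertex is the required piece. Otherwise $\Lambda$ is a tripod. Then $k\ge3$ by (F3), and its centre is a piece of cost at most 3. ∎

## 3. Proof of Theorem B

We use the following theorem of Farber and Oprea [FO], which extends the case $r=2$ in [GLO].

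**(F4)** Let $G$ be the fundamental group of a finite aspherical complex. If $A_1,\dots,A_r\le G$ and no nontrivial element of $G$ is conjugate into every $A_s$, then $\mathrm{TC}_r(G)\ge\operatorname{cd}(A_1\times\dots\times A_r)$.

In [JS] the abelian subgroups are chosen inside a single product of free groups. We instead distribute the particles differently for each $A_s$. Condition (b) below develops the use of separating vertices in [Sc] and [K1].

### 3.1. A criterion

Let $V$ be the set of essential vertices. For a function $\nu$ on $V$ and a subset $C\subseteq\Gamma$, write $\nu(C)=\sum_{v\in V\cap C}\nu(v)$.

**Lemma 3.** *Let $\nu_1,\dots,\nu_r\colon V\to\{0,2,3\}$ satisfy $\nu_s(\Gamma)\le n$. Suppose each trivalent vertex $v$ satisfies one of the following:*

*(a) $\nu_s(v)\ne2$ for some $s$;*

*(b) $\nu_s(\Gamma)=n$ for all $s$, and for some component $C$ of $\Gamma\setminus\{v\}$ the numbers $\nu_1(C),\dots,\nu_r(C)$ are not all equal.*

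*Then $\mathrm{TC}_r(B_n(\Gamma))\ge\sum_s|\operatorname{supp}\nu_s|$.*

*Proof.* Subdivide finely and work in $D$. For $v\in V$, consider the free group on the pairs $(e,\mu)$, where $e$ is an edge of the subdivision at $v$ and $\mu$ is a distribution of $n-1$ particles among the components of $\Gamma\setminus\{v\}$.

Label an oriented edge of $D$ by $(e,\mu)$ if it moves a particle away from $v$ along $e$ while the other particles have distribution $\mu$. The reverse edge gets the inverse label, and all other edges get the label 1. Opposite sides of a square have equal labels, and at most one pair of sides is labelled nontrivially. So the labels define a homomorphism $\theta_v$ from $B_n(\Gamma)$ to this free group.

We use two kinds of loop supported in a small star around $v$, whose legs begin with the edges $e_1,e_2,\dots$. If we forget the distributions $\mu$, moving a particle from leg $i$ to leg $j$ reads $e_i^{-1}e_j$.

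- The *exchange* starts with one particle on each of legs 1 and 2. It reads
$$e_1^{-1}e_3\;e_2^{-1}e_1\;e_3^{-1}e_2.$$
- The *long loop* starts with two particles on leg 1 and one on leg 2. It reads
$$e_1^{-1}e_2\;e_1^{-1}e_3\;e_2^{-1}e_3\;e_2^{-1}e_1\;e_3^{-1}e_1\;e_3^{-1}e_2.$$

Both words are cyclically reduced, and conjugate cyclically reduced words are cyclic permutations of each other. It follows that in each case below, the $\theta_v$-images of the two loops have no conjugate nontrivial powers.

1. *Exchanges on legs $1,2,3$ and on legs $1,2,4$.* Only the second involves $e_4$.
2. *An exchange and a long loop.* In a power of an exchange, any three cyclically consecutive letters involve three different legs. This fails for the long loop.
3. *Exchanges on the same legs, with different distributions of the other $n-2$ particles.* The average of $\mu$ over the letters equals that distribution plus a fixed vector, so the two averages differ.

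For each $s$, place $\nu_s(v)$ particles in the star of each $v$, and park any remaining particles outside the stars. For $v\in\operatorname{supp}\nu_s$, choose an exchange or a long loop $g_{v,s}$ at $v$. An exchange may leave a third particle idle. By the hypotheses, we can make these choices so that whenever $v$ lies in all $r$ supports, two of the $g_{v,s}$ form a pair of type 1, 2 or 3.

For fixed $s$, the $g_{v,s}$ commute and generate a subgroup $A_s$, well defined up to conjugacy. The map $\theta_v$ kills $g_{u,s}$ for $u\neq v$ and does not kill $g_{v,s}$. Hence $A_s$ is free abelian of rank $|\operatorname{supp}\nu_s|$, and $(\theta_v)_{v\in V}$ is injective on $A_s$.

Suppose $g$ is conjugate into every $A_s$. If $v$ is missing from some support, then $\theta_v(g)=1$. Otherwise $\theta_v(g)$ is conjugate to a power of $\theta_v(g_{v,s})$ for every $s$, and again $\theta_v(g)=1$. Therefore $g=1$, and (F4) applies. ∎

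### 3.2. A labelling lemma

This lemma is needed only for $r=2$.

**Lemma 4.** *Consider a rooted binary tree with $c$ leaves. Let $0<h<c$, and let $\sigma\neq0$ be an integer with $|\sigma|\le c+h$ and $\sigma\equiv c-h\pmod 2$. Then the leaves can be labelled by $\pm1,\pm2$ so that exactly $h$ labels are $\pm2$, the total is $\sigma$, and the sum below every node is nonzero.*

*Proof.* We induct on $c$, and may assume $\sigma>0$. For $c=2$, use $(2,-1)$ or $(2,1)$.

For $c\ge3$, let the two subtrees $R,R'$ of the root have $a\ge b$ leaves, so $a\ge2$. We try labelling $R'$ positively with $j$ twos, and applying induction to $R$ with $h-j$ labels $\pm2$ and target $\sigma'=\sigma-b-j$. The parity condition and the bound $\sigma'\le a+h-j$ are automatic.

If $h\ge a-1$, take $j=h-a+1\le b$. Then $\sigma'$ is odd and $\sigma'\ge1-2b\ge-(2a-1)$, as required.

If $h<a-1$, then $j=0$ works unless $\sigma=b$. When $\sigma=b$ and $h\ge2$, the choice $j=1$ works.

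There remains the case $h=1$, $\sigma=b$, in which $a\ge3$ is odd.

- If $2b\le a+1$, label all of $R'$ by $-1$ and apply induction to $R$ with target $2b$.
- If $2b>a+1$ and $a>b$, label all of $R$ by $+1$ and apply induction to $R'$ with target $b-a$.
- If $a=b$, descend in $R'$, always choosing a child with an odd number of leaves. Label the leaf reached by $-1$ and the other leaves of $R'$ by $+1$. Every sum in $R'$ is then positive or odd, and the total is $b-2$. Apply induction to $R$ with target 2. ∎

### 3.3. Distributing the particles

Let $N=\Phi$, or $N=\Phi-1$ in the exceptional case. Write $N=d_1+\dots+d_r$ with $d_1\le\dots\le d_r\le d_1+1$, so that each $d_s\le d$. Put
$$h_s=m-d_s,\qquad k_s=n-2d_s,\qquad h=\sum_s h_s,\qquad k=\sum_s k_s.$$
These numbers are nonnegative, and
$$t:=h+k=r(n+m)-3N\ge\ell.$$
We construct functions as in Lemma 3 whose supports have total size $N$.

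**Case 1: $t\ge m_3$.** Partition the trivalent vertices into sets $I_s,J_s$ for $1\le s\le r$, with $|I_s|\le h_s$ and $|J_s|\le k_s$. Enlarge $I_s$ to a set $I'_s\subseteq V$ of size $h_s$. Let $\nu_s$ be 0 on $I_s'$, 3 on $J_s\setminus I'_s$, and 2 elsewhere. Then $\nu_s(\Gamma)\le2d_s+k_s=n$, and every trivalent vertex satisfies (a).

**Preparation for $t<m_3$.** Let $v$ be trivalent, and let $C$ be a component of $\Gamma\setminus\{v\}$ containing a trivalent vertex. A trivalent vertex $w\in C$ farthest from $v$ is extremal: any trivalent vertex separated from $v$ by $w$ would lie in $C$ and be farther away. Since $\ell\le t<m_3$, some trivalent vertex is not extremal, and it follows that $\ell\ge2$.

Fix an extremal vertex $v_0$. For each non-extremal trivalent $v$, choose a component $C_v$ of $\Gamma\setminus\{v\}$ that contains an extremal vertex but not $v_0$.

Order the vertices by a depth-first search from $v_0$. The vertices of $C_v$ are then a child of $v$ in the search tree together with its descendants. So these vertex sets are intervals in the order, and any two are nested or disjoint.

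Choose a set $W$ of $t$ trivalent vertices containing all the extremal ones. Each $C_v\cap W$ is nonempty and omits $v_0$.

**Case 2: $t<m_3$ and $r\ge3$.** Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\mathbb Z^r$. Take $h_s$ copies of $-2\epsilon_s$ and $k_s$ copies of $\epsilon_s$ for each $s$. These $t$ vectors sum to $(n-2m)(1,\dots,1)$.

Define $\pi\colon\mathbb Z^r\to\mathbb C$ by $\pi(\epsilon_s)=\zeta^s$, where $\zeta$ is a primitive $r$th root of unity. Then $\pi(1,\dots,1)=0$, so the images of our vectors are nonzero and sum to zero.

We claim that the images can be ordered so that no nonempty proper consecutive block sums to zero. If $n\ne2m$, every index $s$ occurs. If $n=2m$ and $h\ge2$, the indices 1 and 2 occur. In both cases the images are not collinear. Ordered by argument, they trace the boundary of a convex polygon once, which proves the claim. The only other possibility is $n=2m$ and $h=1$. The vectors are then $-2\epsilon_1,\epsilon_1,\epsilon_1$, and any order works.

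Assign the vectors in this order to the ordered set $W$, and assign 0 to the rest of $V$. Define $(\nu_1(v),\dots,\nu_r(v))$ to be $(2,\dots,2)$ plus the vector at $v$. Then $\nu_s(\Gamma)=n$ and $|\operatorname{supp}\nu_s|=d_s$.

The vertices of $W$ satisfy (a). Every other trivalent vertex $v$ satisfies (b), because $\pi(\nu_1(C_v),\dots,\nu_r(C_v))\ne0$.

**Case 3: $t<m_3$ and $r=2$.** Here $k=2n-2N$ is even. It suffices to find $w\colon V\to\{0,\pm1,\pm2\}$ such that:

- exactly $k$ values are $\pm1$ and exactly $h$ values are $\pm2$;
- $w(\Gamma)=0$;
- every trivalent $v$ with $w(v)=0$ is non-extremal and has $w(C_v)\ne0$.

Indeed, for $w(v)=0,1,-1,2,-2$ respectively, set
$$(\nu_1(v),\nu_2(v))=(2,2),\ (3,2),\ (2,3),\ (2,0),\ (0,2).$$
Then $\nu_1-\nu_2=w$ and $\nu_1(\Gamma)+\nu_2(\Gamma)=4m-2h+k=2n$. So both totals equal $n$, and Lemma 3 gives the bound $2m-h=N$.

First suppose $h,k>0$. Refine the nested-or-disjoint family of sets $C_v\cap W$ to a rooted binary tree with leaf set $W\setminus\{v_0\}$. Apply Lemma 4 with $c=t-1$ and $\sigma=1$. Set $w(v_0)=-1$, and $w=0$ off $W$.

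Now suppose $hk=0$. Then $t$ is even: either $t=k$, or $k=0$ and $h_1=h_2$. If $t=\ell$, then $n=2m+\ell/2$ (when $h=0$) or $n=2m-\ell$ (when $k=0$). We would then be in the exceptional case, where our choice of $N$ gives $t\ge\ell+3$. Hence $t>\ell$, and in particular $t\ge4$.

Choose a set $W'$ of $t-1$ trivalent vertices containing all the extremal ones. Apply the preceding construction to $W'$, with $t-2$ labels $\pm1$ and one label $\pm2$. Let $x$ be the vertex labelled $\pm2$, and let $y$ be a trivalent vertex outside $W'$ closest to $x$. Transfer half of the label at $x$ to $y$.

A shortest path from $x$ to $y$ meets no other trivalent vertex $v\notin W'$, so the sums $w(C_v)$ for those $v$ do not change. We now have $t$ labels $\pm1$. Keep them if $h=0$, and double them if $k=0$. This proves Theorem B. ∎

## 4. Proof of Theorem C

Let $\Gamma$ be a tree. Its configuration space has homotopy dimension at most $d$ [FS], so $\mathrm{TC}_r\le rd$. Since $3d\le n+m$, this settles the case $\ell=0$.

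If $\ell\ge3$, let $L$ be the set of all extremal vertices. If $\ell\in\{1,2\}$, let $L$ consist of one of them. Replacing $\ell=2$ by 1 does not change $\Phi$: both values give $rd-1$ if $n+m=3d$, and $rd$ otherwise. So it suffices to prove
$$\mathrm{TC}_r(B_n(\Gamma))\le N:=\left\lfloor\frac{r(n+m)-|L|}{3}\right\rfloor.\tag{1}$$

We will find one subcomplex with a circle action for each vertex of $L$. Relative to these subcomplexes, all cells of dimension above $N$ can be collapsed. On the subcomplexes themselves, we use the circle actions to lower the dimension.

### 4.1. The cube complex

Fix $v_0\in L$. Choose as *root edge* the edge at $v_0$ pointing toward the other trivalent vertices, or any edge at $v_0$ if there are none. At each essential vertex, call the edge equal to or leading to the root edge *downward*, and call the others *upward*. Every edge except the root edge is upward at exactly one essential vertex.

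Define a cube complex $K_n$ as follows. Its vertices are the functions $x\colon E(\Gamma)\to\mathbb Z_{\ge0}$ of total $n$, which we also write as sums of edges. A *move at $u$* transfers one particle from an occupied upward edge at $u$ to the downward edge at $u$. A cube is specified by its *top vertex* $x$ and a set of moves available in $x$, with at most one move at each essential vertex.

The complex $K_n$ is homotopy equivalent to the configuration space; compare the reduced complex of [ADK]. To see this, start with Świątkowski's cube complex [Sw], in which essential vertices may also be occupied. For a given $u$, the closed cubes in which a particle passes between $u$ and its downward edge form an embedded cylinder over the subcomplex where $u$ is occupied. Collapsing the interval factor is a homotopy equivalence. Doing this for each $u$ in turn gives $K_n$.

Two cubes whose moves occur at disjoint sets of vertices can be *added*: add their top vertices and take the union of their moves. The sum is the product of the two cubes.

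### 4.2. Subcomplexes with circle factors

For $v\in L$, let $e_0(v)$ be the downward edge and $e_1(v),e_2(v)$ the upward edges. For $i=1,2$, let $\Gamma_{v,i}$ be the branch at $v$ beginning with $e_i(v)$. Let $m_{v,i}$ be the number of essential vertices in that branch, not counting $v$. Let $P_v$ consist of $v$ and the essential vertices of these two branches.

By extremality, $v$ is the only trivalent vertex of $P_v$, and the sets $P_v$ are pairwise disjoint. Also, no two vertices of $L$ are adjacent, since two adjacent extremal vertices would be the only trivalent vertices of $\Gamma$.

Let $Q_v\subset K_2$ be the circle formed by four moves at $v$, with vertices
$$e_1+e_2,\qquad e_0+e_2,\qquad 2e_0,\qquad e_0+e_1.$$
Call a cube *$v$-special* if it has the form $\rho+\kappa$, where:

- $\rho$ is a cell of $Q_v$;
- $\kappa$ has no move at $v$, and has exactly $2m_{v,i}$ particles in $\Gamma_{v,i}$ for $i=1,2$.

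This decomposition is unique. The particle numbers in the two branches determine the top vertex of $\rho$, and the move at $v$, if any, then determines $\rho$. For $v'\in L\setminus\{v\}$, whether $\rho+\kappa$ is $v'$-special depends only on $\kappa$. This is because no edge at $v$ is incident to $v'$ or lies in a branch $\Gamma_{v',i}$.

For $\tau\subseteq L$, let $X_\tau\subseteq K_n$ be the subcomplex of cubes that are $v$-special for all $v\in\tau$. Then $X_\emptyset=K_n$, $X_\tau\cap X_{\tau'}=X_{\tau\cup\tau'}$, and
$$X_\tau=\Big(\prod_{v\in\tau}Q_v\Big)\times Z_\tau.\tag{2}$$
Here $Z_\tau\subseteq K_{n-2|\tau|}$ consists of the cubes with no move at any $v\in\tau$ and with $2m_{v,i}$ particles in $\Gamma_{v,i}$ for all $v\in\tau$ and $i=1,2$. The complex $Z_\tau$ is empty or connected, since performing moves in it until none remain always ends at the same vertex.

For $v\in L\setminus\tau$, let $Y_v\subseteq Z_\tau$ be the subcomplex of $v$-special cubes. Under (2), $X_{\tau\cup\{v\}}$ corresponds to $\big(\prod_{u\in\tau}Q_u\big)\times Y_v$. Put
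$$\partial_\tau=\bigcup_{v\in L\setminus\tau}Y_v^{\,r}\subseteq Z_\tau^{\,r}.$$

**Lemma 5.** *The complex $Z_\tau^r$ is built from $\partial_\tau$ by elementary expansions (inverses of elementary collapses) and attachments of cells of dimension at most $N-(r-1)|\tau|$.*

*Proof.* Every move strictly decreases the total distance of the particles from the root edge, measured between edge midpoints. Order the vertices $\mathbf x=(x_1,\dots,x_r)$ of $Z_\tau^r$ by nondecreasing total distance. At the step for $\mathbf x$, add the cubes with top vertex $\mathbf x$ that are not in $\partial_\tau$. Each stage is a subcomplex. Fix a step at which at least one cube is added.

For an essential vertex $u\notin\tau$, let $a(u,s)$ be the number of particles of $x_s$ on the upward edges at $u$. A cube with top vertex $\mathbf x$ is given by choosing, independently for each pair $(u,s)$, either no move or one available move. Its dimension is therefore at most
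$$\delta=\#\{(u,s):a(u,s)>0\}.$$

Call $v\in L\setminus\tau$ *active* if $\mathbf x\in Y_v^r$. If $v$ is inactive, no cube with top vertex $\mathbf x$ lies in $Y_v^r$.

If $v$ is active, write $x_s=\rho_s+x'_s$ as in the definition of $v$-special, and put $j(v,s)=\rho_s(e_0(v))\in\{0,1,2\}$. A cube with top vertex $\mathbf x$ lies in $Y_v^r$ exactly when, in every coordinate $s$, it avoids the following *forbidden* moves:

- **(i)** a move at $v$ from an edge not occupied in $\rho_s$;
- **(ii)** the move from $e_0(v)$, if $x_s(e_0(v))=j(v,s)$.

Moves of type (ii) occur at vertices outside all the sets $P_{v'}$.

Call $(u,s)$ *free* if exactly one move is available there and it is not forbidden for any active vertex. Suppose a free pair exists. Inserting or deleting its move preserves membership in every $Y_v^r$, so it matches the new cubes in pairs, each consisting of a cube and one of its facets. Removing these pairs in order of decreasing dimension is a sequence of elementary collapses. So this step consists of expansions.

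Now suppose that no pair is free. Define
$$\xi(u,s)=\begin{cases}1&\text{if }a(u,s)=0,\\ a(u,s)-2&\text{if }a(u,s)>0.\end{cases}$$
Then
$$\sum_{u,s}\xi(u,s)=\sum_{u,s}\big(1+a(u,s)\big)-3\delta\le r(n+m-3|\tau|)-3\delta.\tag{3}$$
We claim that
$$\sum_{u,s}\xi(u,s)\ge|L|-|\tau|.\tag{4}$$

A term is negative only if $a(u,s)=1$, and it then equals $-1$. Such a pair is not free. So either $u$ is active, or the single particle lies on $e_0(v)$ for an active $v$ with $j(v,s)=1$. In the latter case, *charge* the pair $(u,s)$ to $v$. At most one pair is charged to $v$ in each coordinate $s$.

For $v\in L\setminus\tau$, let $\Xi(v,s)$ be $\sum_{u\in P_v}\xi(u,s)$, minus 1 if a pair in coordinate $s$ is charged to $v$. These quantities use disjoint sets of terms and include every negative term. So (4) follows if $\sum_s\Xi(v,s)\ge1$ for each $v\in L\setminus\tau$.

*Suppose $v$ is inactive.* All terms of $\sum_s\Xi(v,s)$ are nonnegative. If they all vanish, then $a(u,s)=2$ for all $u\in P_v$ and all $s$. Since $(v,s)$ is not free, $x_s$ has one particle on each of $e_1(v)$ and $e_2(v)$. Hence every $x_s$ is $v$-special, with $\rho_s=e_1+e_2$. This contradicts inactivity.

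*Suppose $v$ is active.* Then $\sum_{u\in P_v}a(u,s)=2|P_v|-j(v,s)$. Writing $z_s=\#\{u\in P_v:a(u,s)=0\}$, we get
$$\sum_{u\in P_v}\xi(u,s)=3z_s-j(v,s).$$
If $z_s\ge1$, then $\Xi(v,s)\ge1$, because a charge occurs only when $j(v,s)=1$.

If $z_s=0$, then $a(u,s)\ge2$ for every $u\in P_v\setminus\{v\}$, since $a(u,s)=1$ would give a free pair. This accounts for all $2m_{v,i}$ particles of $x'_s$ in $\Gamma_{v,i}$. So $x_s$ and $\rho_s$ agree on $e_1(v)$ and $e_2(v)$, and (i) forbids no available move in coordinate $s$.

Moreover $a(v,s)=2-j(v,s)$ is positive, and it is not 1 because $(v,s)$ is not free. Hence $j(v,s)=0$. So (ii) forbids no available move in coordinate $s$ either, and $\Xi(v,s)=0$.

If $z_s=0$ held for all $s$, then every cube with top vertex $\mathbf x$ would lie in $Y_v^r$, and nothing would be added at this step. So some $z_s\ge1$, which proves (4).

Combining (3) and (4) gives
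$$3\big(\delta+(r-1)|\tau|\big)\le r(n+m)-|L|-2|\tau|.$$
Therefore $\delta\le N-(r-1)|\tau|$. ∎

### 4.3. Constructing a section

Put $K=K_n$ and $G=B_n(\Gamma)$, and let $\Delta\le G^r$ be the diagonal subgroup. Let $J$ be the join of $N+1$ copies of the discrete set $G^r/\Delta$. We use the following consequence of the equivariant description of $\mathrm{TC}_r$ for aspherical complexes [FGLO, FO].

**(F5)** If the flat bundle $\mathcal E=\widetilde K^r\times_{G^r}J\to K^r$ has a section, then $\mathrm{TC}_r(G)\le N$.

Identify each $Q_v$ with the circle group. By (2), the torus $\mathbb T^\tau=\prod_{v\in\tau}Q_v$ acts on $X_\tau$, and so it acts diagonally on $X_\tau^r$. For $\tau\subseteq\tau'$, this action preserves $X_{\tau'}^r$ and agrees there with the action of the subtorus $\mathbb T^\tau\le\mathbb T^{\tau'}$.

By descending induction on $|\tau|$, we construct compatible sections $f_\tau$ of $\mathcal E$ over the $X_\tau^r$ that are *parallel along $\mathbb T^\tau$-orbits*. This means that they are locally constant along these orbits in flat trivializations.

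Fix $\tau$ with $X_\tau\neq\emptyset$. Changing coordinates in $(\mathbb T^\tau)^r$, write
$$X_\tau^r=\mathbb T^\tau\times M,\qquad M=(\mathbb T^\tau)^{r-1}\times Z_\tau^r,$$
with the action on the first factor. Put $M'=(\mathbb T^\tau)^{r-1}\times\partial_\tau$. The sections already constructed glue to a section over
$$\bigcup_{\tau'\supsetneq\tau}X_{\tau'}^r=\mathbb T^\tau\times M',$$
and this section is parallel along $\mathbb T^\tau$-orbits.

Let $\mathcal E_\tau\to M$ be the flat subbundle of $\mathcal E|_{\{1\}\times M}$ whose fibre over $b$ is the fixed set of the holonomy of the orbit $\mathbb T^\tau\times\{b\}$. Restriction and parallel transport identify sections of $\mathcal E$ that are parallel along orbits with sections of $\mathcal E_\tau$. This holds over both $M$ and $M'$.

The fibre of $\mathcal E_\tau$ is $J^C$, where $C\le G^r$ is the image of the fundamental group of an orbit. The space $M$ is connected, and some orbit lies in the diagonal of $K^r$. So $C$ is conjugate into $\Delta$, and $(G^r/\Delta)^C\ne\emptyset$. Thus $J^C$ is a join of $N+1$ nonempty discrete sets, and is $(N-1)$-connected.

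By Lemma 5, $M$ is built from $M'$ in steps of two kinds: inclusions of subcomplexes that are deformation retracts, and attachments of cells of dimension at most $N$. A section of $\mathcal E_\tau$ extends over a step of the first kind by homotopy lifting. It extends over a step of the second kind because the fibre is $(N-1)$-connected. This gives $f_\tau$.

Finally, $f_\emptyset$ is a section of $\mathcal E$ over all of $K^r$. By (F5), inequality (1) holds, and Theorem C follows. ∎

## References

[Ab] A. Abrams, *Configuration spaces and braid groups of graphs*, Ph.D. thesis, UC Berkeley, 2000.

[ADK] B. H. An, G. C. Drummond-Cole, B. Knudsen, *Subdivisional spaces and graph braid groups*, Doc. Math. 24 (2019).

[AOP] B. H. An, S. Oh, J. Park, *Hierarchical geometry and right-angled Artin groups in graph braid groups*, arXiv:2609.06589.

[CW] J. Crisp, B. Wiest, *Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups*, Algebr. Geom. Topol. 4 (2004).

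[FGLO] M. Farber, M. Grant, G. Lupton, J. Oprea, *Bredon cohomology and robot motion planning*, Algebr. Geom. Topol. 19 (2019).

[FO] M. Farber, J. Oprea, *Higher topological complexity of aspherical spaces*, Topology Appl. 258 (2019).

[FS] D. Farley, L. Sabalka, *Discrete Morse theory and graph braid groups*, Algebr. Geom. Topol. 5 (2005).

[G1] A. Genevois, *Negative curvature in graph braid groups*, arXiv:1912.10674.

[G2] A. Genevois, *Polynomial hyperbolicity and products of free groups*, arXiv:2605.20419.

[GLO] M. Grant, G. Lupton, J. Oprea, *New lower bounds for the topological complexity of aspherical spaces*, Topology Appl. 189 (2015).

[HM] T. Hoekstra-Mendoza, *Bounds for the higher topological complexity of configuration spaces of trees*, arXiv:2206.04201.

[JS] K. Jankiewicz, K. Schreve, *Products of free groups inside graph braid groups*, arXiv:2404.08863.

[K1] B. Knudsen, *On the stabilization of the topological complexity of graph braid groups*, arXiv:2302.04346.

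[K2] B. Knudsen, *Farber's conjecture and beyond*, arXiv:2402.03022.

[KP] K. H. Ko, H. W. Park, *Characteristics of graph braid groups*, Discrete Comput. Geom. 48 (2012).

[LR] D. Lütgehetmann, D. Recio-Mitter, *Topological complexity of configuration spaces of fully articulated graphs and banana graphs*, arXiv:1806.00659.

[MO] A. Minasyan, D. Osin, *Acylindrical hyperbolicity of groups acting on trees*, Math. Ann. 362 (2015).

[Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

[PS] P. Prue, T. Scrimshaw, *Abrams's stable equivalence for graph braid groups*, Topology Appl. 178 (2014).

[Sc] S. Scheirer, *Topological complexity of $n$ points on a tree*, Algebr. Geom. Topol. 18 (2018).

[Sw] J. Świątkowski, *Estimates for homological dimension of configuration spaces of graphs*, Colloq. Math. 89 (2001).
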